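\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\mathrm d}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}

\begin{document}

\title[Second variation and Gaussian maps]{Second variation and Gaussian maps for superminimal surfaces of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Morse index and the nullity of a linearly full superminimal surface of genus $g$ in $S^{2n}$ in terms of a period form. By means of Gaussian maps we show that this form lives on a space of dimension at most $n(2n+1)(g-1)$ for $g\geq 2$, whatever the area. We also answer a question of Madnick: for every $n\geq 3$, Ejiri's lower bound for the multiplicity of the first Jacobi eigenvalue can be strict. For $n=3$ this happens already for null-torsion holomorphic curves.
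\end{abstract}

\maketitle

\section{Introduction}

Superminimal surfaces in round spheres are built from holomorphic data, so one expects their second variation to be governed by the theory of algebraic curves. Let $C$ be a compact connected Riemann surface of genus $g$ with canonical bundle $K$, and let $n\geq 2$. A harmonic map $u:C\to S^{2n}$ is \emph{superminimal}, or totally isotropic, if $(\partial_z^iu,\partial_z^ju)=0$ for all $i+j\geq 1$. We always assume that $u$ is \emph{full}, that is, its image lies in no hyperplane. Then $u$ is a branched minimal immersion of area $4\pi d$, with $d$ an integer (\cite{ca}, \cite{ba}).

This paper deals with two problems on the Jacobi operator of $u$. The first is to find its index and nullity. Montiel and Urbano \cite{mu} proved that immersed superminimal surfaces in $S^4$ have index $4d+2g-2$. For larger $n$, lower bounds for the index of spheres are due to Ejiri \cite{ej} and Karpukhin \cite{ka}. Ball and Madnick computed the index and nullity of the spheres of constant curvature \cite{bm1}, and proved bounds for both numbers which apply also in positive genus \cite{bm2}. Period forms are used in \cite{pf} to study harmonic maps of finite uniton number; in particular the area of an unbranched minimal sphere determines the index plus half the nullity.

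The second problem concerns the lowest eigenvalue, which is $-2$ when $u$ is an immersion. By an argument of Ejiri \cite{ej}, its multiplicity $m_1$ satisfies
\begin{equation}\label{ejiri}
m_1\geq 4d+(n-3)(2-2g).
\end{equation}
Madnick \cite[Section 1.4, Question 1]{ma} asked whether equality always holds. It does for $g=0$ (\cite{ej}), for $n=2$ (\cite{mu}), and for null-torsion holomorphic curves in the nearly K\"ahler $S^6$ with $g\leq 6$ or $d>2g-2$ (\cite{ma}).

For the first problem we prove (Theorem \ref{formula}) that
$$\ind(u)=(n-1)\bigl(4d+n(g-1)\bigr)-2(\nu_-+\nu_0),$$
together with a similar formula for the nullity, both for the energy and for the area. Here $\nu_-$ and $\nu_0$ count the negative and the null directions of the period form on a space $\HH$ of classes of closed $1$-forms. The main point is to control $\HH$. We attach to each class a holomorphic function near the diagonal of $C\times C$ and take its leading term, as in the definition of the Gaussian maps \cite{wa}. This embeds the graded pieces of a filtration of $\HH$ in
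$$H^0(K^{2}),\ H^0(K^{4}),\ \dots,\ H^0(K^{2n})$$
(Theorem \ref{gauss}). Hence the index and the nullity are each determined up to an error which does not depend on the area. For instance, for $g\geq 2$ the index of the area satisfies
$$(n-1)\bigl(4d-3(n+2)(g-1)\bigr)\ \leq\ \ind(u)\ \leq\ (n-1)\bigl(4d+n(g-1)\bigr).$$
Branched examples show that the upper bound is attained on every Riemann surface, and that an error of order $g$ does occur. We claim no priority for the use of a period form, for the resulting value of $\ind+\frac12\nul$, or for the one-sided bounds which need no information on $\HH$; for these see \cite{pf} and \cite{bm2}.

The second problem has a negative answer in all the remaining dimensions (Theorem \ref{counter}). For every $n\geq 3$ we construct full superminimal immersions, which are not multiple covers, such that the two sides of \eqref{ejiri} differ by an arbitrarily large multiple of the area. For $n=3$ they are null-torsion holomorphic curves.

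Section 2 contains the formulas for the index and the nullity. Section 3 introduces the Gaussian maps and bounds $\HH$. In Section 4 we turn to the first eigenvalue and treat the case $n\geq 4$, and in Section 5 we treat the case $n=3$. The last two sections use only 2.1 and 2.2 from what precedes them.

\section{The second variation and the period form}

\subsection{The twistor lift}
Let $W=\CC^{2n+1}$, with the bilinear form $(\, ,)$ and the Hermitian form $\langle v,w\rangle=(v,\overline w)$. For a subbundle $F$ of the trivial bundle $C\times W$, we denote by $F^\perp$ its orthogonal for the bilinear form. We use the twistor correspondence (\cite{ca}, \cite{ba}, \cite{ew}) in the following form. The derivatives $\partial_{\bar z}^ju$, $1\leq j\leq n$, generically span a holomorphic isotropic subbundle $F$ of rank $n$ such that
\begin{equation}\label{twistor}
\partial F\subset F^\perp\otimes K,\qquad F \text{ has no nonzero constant section}.
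\end{equation}
Moreover $F^\perp=F\oplus\CC u$ and $\deg F=-2d$. Conversely, every holomorphic isotropic subbundle of rank $n$ satisfying \eqref{twistor} comes from a full superminimal map, unique up to sign.

The linear form $(\,\cdot\,,u)$ is holomorphic on $F^\perp$ and trivializes $F^\perp/F$. So we get a holomorphic homomorphism
$$\theta:F\to K,\qquad \theta(s)=(\partial s,u)=-(s,\partial u).$$
Its zeros are the branch points of $u$. Let $b$ be their number, counted with multiplicity, and let $N\subset F$ be the subbundle defined by the kernel of $\theta$. Then $u^*TS^{2n}\otimes\CC=F\oplus\overline F$, the complexified normal bundle is $N\oplus\overline N$, and
\begin{equation}\label{degN}
\deg N^*=2d+2g-2-b.
\end{equation}

Set $F_{n+1}=F^\perp$, $F_n=F$, and let $F_{j-1}$ be the subbundle defined by the kernel of the homomorphism $F_j\to (F_{j+1}/F_j)\otimes K$ induced by $\partial$. This homomorphism is nonzero, because $F_j$ is not constant. So $F_j$ has rank $j$, and $F_{n-1}=N$. Outside a finite set we have $F_j=\langle\varphi,\varphi',\dots,\varphi^{(j-1)}\rangle$ for $j\leq n+1$, where $\varphi$ is a local generator of $F_1$. The curve $F_1$ in $\PP(W)$ is the \emph{directrix} of $u$.

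\subsection{The index forms}
Let $\nabla$ be the connection of $u^*TS^{2n}$ and let $z=\xi+i\eta$ be a local coordinate. By \cite{mm}, the Hermitian extension of the second variation of the energy is
$$I_{\rm en}(s)=4\int_C\bigl(|\nabla_zs|^2-|u_{\bar z}\wedge s|^2\bigr)\dd\xi\, \dd\eta .$$
The second variation of the area is defined on normal fields by $I_{\rm ar}(s)=I_{\rm en}(s)-2\int_C|(\nabla s)^{\rm tan}|^2$; see \cite{em} for the branched case. Thus
$$I_{\rm ar}(s)=4\int_C\bigl(|(\nabla_zs)^{\rm nor}|^2-|(\nabla_{\bar z}s)^{\rm tan}|^2-|u_{\bar z}\wedge s|^2\bigr)\dd\xi\, \dd\eta .$$

To treat the two cases together, set $M=F$ for the energy and $M=N$ for the area. The connection $\nabla$ preserves $F$, the operator $\nabla_{\bar z}$ preserves $N$, and $u_{\bar z}\in F$. Hence the spaces of smooth sections $\Gamma(M)$ and $\Gamma(\overline M)$ are orthogonal for the index form, and on $\Gamma(M)$ this form is twice
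\begin{equation}\label{Q}
Q(s)=\|\pi_M\partial s\|^2-\|\db u\wedge s\|^2 .
\end{equation}
Here $\pi_M$ is the Hermitian projection. Conjugation exchanges the two spaces. So the real index $\ind(u)$ and the real nullity $\nul(u)$ are twice the complex index and nullity of $Q$.

\subsection{The period form}
In the trivial bundle with fibre $\wedge^2W$ consider the holomorphic subbundles
$$B=\wedge^2F\ \subset\ B^+=M\wedge F^\perp=B\oplus (u\wedge M).$$
We identify $M$ isometrically with $u\wedge M$, and holomorphically with $B^+/B$. Since
$$\partial(s\wedge s')\equiv u\wedge(\theta(s)s'-\theta(s')s) \mod B,$$
we have $\partial B\subset B^+\otimes K$. By \eqref{twistor}, $B$ has no nonzero constant section on any open set. In particular $H^0(B)=0$, and Riemann--Roch gives
\begin{equation}\label{kappa}
2h^1(B)=(n-1)\bigl(4d+n(g-1)\bigr).
\end{equation}

On smooth $1$-forms with values in $\wedge^2W$ we have the Hermitian form
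$$h(\omega,\omega')=i\int_C\langle\omega\wedge\omega'\rangle,\qquad h(\omega,\omega)=\|\omega^{1,0}\|^2-\|\omega^{0,1}\|^2 .$$
Define
$$\HH_M=\frac{\{\omega\in A^{1,0}(B^+)\oplus A^{0,1}(B)\ :\ \dd\omega=0\}}{\dd\,\Gamma(B)} .$$
Clearly $\HH_N\subset\HH_F$. On closed forms $h$ depends only on the periods, so it descends to $\HH_M$. We denote by $\nu_-$ its negative index on $\HH_M$ and by $\nu_0$ the dimension of its radical.

Let $\mathcal A=A^{1,0}(M)\oplus A^{0,1}(B)$, and define
$$D:\Gamma(B^+)\to\mathcal A,\qquad D\sigma=\pi_M\partial\sigma+\pi_B\db\sigma .$$
This is the $h$-orthogonal projection of $\dd\sigma$ to $\mathcal A$. If $\omega\in\mathcal A$, then $\dd\omega$ has values in $B^+$, and
\begin{equation}\label{stokes}
h(\omega,D\sigma)=h(\omega,\dd\sigma)=i\int_C\langle \dd\omega,\sigma\rangle .
\end{equation}
For $s\in\Gamma(M)$ we have $Q(s)=h(Ds,Ds)$. For $\gamma\in\Gamma(B)$ we have the orthogonal decomposition $\dd\gamma=D\gamma+\nabla'\gamma$, where $\nabla'=\pi_B\partial$. Exact forms are $h$-orthogonal to each other, and $\partial s$ is pointwise orthogonal to $B$ because $B$ is holomorphic. It follows that
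\begin{equation}\label{basic}
h(D\gamma,D\gamma)=-\|\nabla'\gamma\|^2,\qquad h(Ds,D\gamma)=h(\dd s,\dd\gamma-\nabla'\gamma)=0 .
\end{equation}

Let $\mathcal Z\subset\mathcal A$ be the $h$-orthogonal of $D\Gamma(B)$, let $\mathcal H\subset\mathcal A$ be the space of closed forms, and let $\mathcal R=D(\ker\nabla')=\dd(\ker\nabla')$. By \eqref{stokes} and \eqref{basic} we have $\mathcal R\subset\mathcal H\subset\mathcal Z$ and $D\Gamma(M)\subset\mathcal Z$, and $\mathcal H$ is the orthogonal of $D\Gamma(M)$ in $\mathcal Z$.

\begin{lemma}\label{Z}
The restriction of $h$ to $\mathcal Z$ has negative index $h^1(B)$ and radical $\mathcal R$.
\end{lemma}

\begin{proof}
By the Hodge decomposition of $A^{0,1}(B)$, every $\omega\in\mathcal A$ can be written as $\beta+\alpha+D\gamma$, with $\beta\in A^{0,1}(B)$ harmonic, $\alpha\in A^{1,0}(M)$ and $\gamma\in\Gamma(B)$. The harmonic forms give a negative definite space of dimension $h^1(B)$. They are orthogonal to all the forms $\alpha+D\gamma$, and in particular lie in $\mathcal Z$. If $\omega_1=\alpha+D\gamma\in\mathcal Z$, then $\omega_1$ is orthogonal to $D\gamma$, so \eqref{basic} gives
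$$h(\omega_1,\omega_1)=\|\alpha\|^2+\|\nabla'\gamma\|^2 .$$
This is nonnegative and vanishes only on $\mathcal R$. Finally $\mathcal R\subset D\Gamma(B)$ is orthogonal to $\mathcal Z$.
\end{proof}

\begin{lemma}\label{H}
The space $\mathcal H$ has finite dimension, and there is an orthogonal decomposition $\HH_M=\mathcal H/\mathcal R\oplus H^0(B\otimes K)$, whose second summand is positive definite. Moreover
$$\dim\ker D=\dim\HH_M+\chi(M^*)+n(n-1)(1-g).$$
\end{lemma}

\begin{proof}
Let $\omega$ represent a class in $\HH_M$. Its component in $A^{1,0}(B)$ decomposes orthogonally as $\psi+\nabla'\gamma$ with $\psi$ holomorphic, and then $\omega-\psi-\dd\gamma\in\mathcal H$. If $\omega_0+\psi=\dd\gamma$ with $\omega_0\in\mathcal H$, then $\psi=\nabla'\gamma$, so both vanish and $\omega_0\in\mathcal R$. This proves the decomposition. The metric identifies $\ker\nabla'$ antilinearly with $H^0(B^*)$, and $\dd$ is injective on $\Gamma(B)$. Hence $\dim\mathcal H=\dim\HH_M+\chi(B^*)$.

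The operator $\dd:\mathcal A\to A^2(B^+)$ differs by terms of order zero from the direct sum of $\db$ on $A^{1,0}(M)$ and $\nabla'$ on $A^{0,1}(B)$. So it is elliptic, of index $\chi(M\otimes K)-\chi(B)=-\chi(M^*)-\chi(B)$. Its kernel is $\mathcal H$, and by \eqref{stokes} its cokernel has the dimension of $\ker D$. We conclude because $\chi(B)+\chi(B^*)=n(n-1)(1-g)$.
\end{proof}

\subsection{Index and nullity}

\begin{theorem}\label{formula}
Let $u:C\to S^{2n}$ be full and superminimal, of area $4\pi d$ and with $b$ branch points. For the energy $(M=F)$ and for the area $(M=N)$ we have
\begin{align*}
\ind(u)&=(n-1)\bigl(4d+n(g-1)\bigr)-2(\nu_-+\nu_0),\\
\nul(u)&=2e_M+2\dim\HH_M+2\nu_0,
\end{align*}
where $e_F=2d+n^2(1-g)$ and $e_N=2d-b+(n^2-3)(1-g)$.
\end{theorem}

\begin{proof}
Fix a smooth metric on $C$, and let $J$ be the self-adjoint elliptic operator on $\Gamma(M)$ associated to $Q$. Write $\Gamma(M)=S_0\oplus S_1$, where $S_0=\ker J$ and $S_1=\operatorname{im}J$. Let $\mathcal Z'$ be the orthogonal of $DS_1$ in $\mathcal Z$. For $\omega\in\mathcal Z$, the functional $s\mapsto h(\omega,Ds)$ is the $L^2$ product with a smooth section, by \eqref{stokes}. Since $J$ is invertible on $S_1$, we get an orthogonal decomposition $\mathcal Z=DS_1\oplus\mathcal Z'$. The first summand is nondegenerate, of negative index $\ind Q$.

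The space $\mathcal H$ is the orthogonal of $DS_0$ in $\mathcal Z'$, and it contains $DS_0$. Thus $\mathcal Z'$ has finite dimension, and $\mathcal Z'/\mathcal R$ is nondegenerate by Lemma \ref{Z}. The image $I$ of $DS_0$ in $\mathcal Z'/\mathcal R$ is isotropic, with orthogonal $\mathcal H/\mathcal R$. So $I$ is the radical of $\mathcal H/\mathcal R$. By Lemma \ref{H} it has dimension $\nu_0$, and $\mathcal Z'/\mathcal R$ has negative index $\nu_-+\nu_0$. Lemma \ref{Z} now gives $h^1(B)=\ind Q+\nu_-+\nu_0$, and the first formula follows from \eqref{kappa}.

The kernel of $S_0\to I$ is $\{s\in\Gamma(M):Ds\in\mathcal R\}$. We claim that $s+\gamma\mapsto s$ is an isomorphism from $\ker D$ to this kernel. If $D(s+\gamma)=0$, then \eqref{basic} gives $\nabla'\gamma=0$, so $Ds\in\mathcal R$. If moreover $s=0$, then $\dd\gamma=0$ and $\gamma=0$. Surjectivity is clear. Hence $\dim S_0=\nu_0+\dim\ker D$. The second formula follows from Lemma \ref{H}, since $\chi(M^*)+n(n-1)(1-g)=e_M$ by \eqref{degN}.
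\end{proof}

\begin{remark}
If $n=2$, $b=0$ and $M=N$, then $B\to(B^+/B)\otimes K$ is an isomorphism. Every class then has a representative with values in $B$, and closedness forces it to be holomorphic. So $\HH_N=H^0(B\otimes K)$ is positive definite, and we recover the index $4d+2g-2$ of \cite{mu}.
\end{remark}

\section{Gaussian maps}

\subsection{The local construction}
Let $\omega$ represent a class in $\HH_F$. Choose a coordinate disc $U\subset C$ and a constant linear map $\varpi:W\to V$, with $\dim V=n+1$, which is an isomorphism on $F^\perp_x$ for all $x\in U$. Such discs cover $C$. Define a holomorphic map $\lambda:U\to V^*$ by
$$\lambda(x)(\varpi v)=(v,u(x)),\qquad v\in F_x^\perp .$$
Thus $\ker\lambda(x)=\varpi F_x$. Viewing $\wedge^2V$ as the space of skew forms on $V^*$, set
$$G(x,y)=\Bigl(\int_y^x\varpi\omega\Bigr)\bigl(\lambda(x),\lambda(y)\bigr),\qquad x,y\in U .$$

If $\omega=\dd\gamma$ on $U$, with $\gamma$ a smooth section of $B$, then $G=0$, because $\lambda(x)$ is in the kernel of $\varpi\gamma(x)$ for every $x$. By solving $\db\gamma=\omega^{0,1}$ on $U$, we may therefore assume that $\omega$ is holomorphic on $U$. So $G$ is holomorphic. If $m$ is a primitive of $\varpi\omega$ and $v(x)=m(x)(\lambda(x),\cdot\,)\in V$, then
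\begin{equation}\label{G}
G(x,y)=\lambda(y)(v(x))+\lambda(x)(v(y)).
\end{equation}

\begin{lemma}\label{zero}
If $G=0$, then $\omega|_U=\dd\gamma$ for a section $\gamma$ of $B$ on $U$.
\end{lemma}

\begin{proof}
First, the values of $\lambda$ span $V^*$. Otherwise there is a nonzero section $s$ of $F$ on $U$ with $\varpi s$ constant. Then $\partial s$ has values in $F^\perp$ and is killed by $\varpi$. So $s$ is constant, against \eqref{twistor}.

Now insert in \eqref{G} points $y$ whose images under $\lambda$ form a basis. We find $v(x)=T\lambda(x)$ for a constant linear map $T:V^*\to V$, and \eqref{G} shows that $T$ is skew. Subtracting a constant from $m$, we may assume that $v=0$. Then $m=\varpi\gamma$ for a holomorphic section $\gamma$ of $B$. The forms $\omega$ and $\dd\gamma$ have values in $\wedge^2F^\perp$ and have the same image under $\varpi$, so they coincide.
\end{proof}

\begin{lemma}\label{order}
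Either $G=0$, or $G$ vanishes along the diagonal to order exactly $2k$, with $1\leq k\leq n$. The order and the leading term do not depend on $\varpi$. For classes in $\HH_N$ we have $k\geq2$.
\end{lemma}

\begin{proof}
It is enough to work near a general point of $U$. There $F_j=\langle\varphi,\dots,\varphi^{(j-1)}\rangle$, and we rescale $\varphi$ so that $(\varphi^{(n)},u)=1$. For $i+2\leq j\leq n$ and $f$ holomorphic, the form
$$f\,\varphi^{(i)}\wedge\varphi^{(j)}\dd z-\dd\bigl(f\,\varphi^{(i)}\wedge\varphi^{(j-1)}\bigr)$$
has values in $\wedge^2F_j$. By descending induction on $j$, after subtracting the differential of a section of $B$ we get
$$\omega=\sum_{k=1}^nc_k\,\varphi^{(n-k)}\wedge\varphi^{(n-k+1)}\dd z .$$
This reduction does not involve $\varpi$. It gives $c_1=0$ if $\omega$ has values in $N\wedge F^\perp$.

The function $z\mapsto\lambda(x)(\varpi\varphi(z))$ has a zero of order $n$ at $z=x$, with $n$-th derivative equal to $1$. Hence
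$$\lambda(x)\bigl(\varpi\varphi^{(n-k)}(z)\bigr)=\frac{(z-x)^k}{k!}\bigl(1+O(z-x)\bigr),\qquad 0\leq k\leq n.$$
Up to terms of order $2k+1$ in $x-y$, the $k$-th summand of $\omega$ contributes to $G$ the term
$$\frac{c_k(x)\,(y-x)}{k!\,(k-1)!}\int_y^x(z-x)^{k-1}(z-y)^{k-1}\dd z=\frac{2(-1)^k}{(2k)!}\,c_k(x)\,(x-y)^{2k}.$$
So the first $c_k$ which is not identically zero determines the order and the leading term.
\end{proof}

\subsection{The bound}
Since $C$ is connected, Lemma \ref{order} shows that the order of $G$ along the diagonal, finite or not, is the same for all the discs. Let $\HH_{(k)}\subset\HH_F$ be the subspace where it is at least $2k$. If $\mathcal I$ is the ideal of the diagonal, then $\mathcal I^{2k}/\mathcal I^{2k+1}=K^{2k}$. So the leading terms glue, and define the \emph{Gaussian maps}
$$\mu_k:\HH_{(k)}\to H^0(K^{2k}).$$
Notice that the normal form used in Lemma \ref{order} breaks down at finitely many points. The differentials $\mu_k(\omega)$ are holomorphic there too, because $G$ is.

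\begin{theorem}\label{gauss}
We have $\HH_F=\HH_{(1)}$, $\HH_N\subset\HH_{(2)}$, $\ker\mu_k=\HH_{(k+1)}$ and $\HH_{(n+1)}=0$. In particular
$$\dim\HH_F\leq\delta_F:=\sum_{k=1}^nh^0(K^{2k}),\qquad \dim\HH_N\leq\delta_N:=\sum_{k=2}^nh^0(K^{2k}).$$
\end{theorem}

\begin{proof}
The first three assertions follow from Lemma \ref{order}, which also shows that $G=0$ for a class in $\HH_{(n+1)}$. By Lemma \ref{zero}, a representative of such a class is locally of the form $\dd\gamma$. The difference of two of these sections $\gamma$ is a locally constant section of $B$, hence zero. So they glue, and the class vanishes.
\end{proof}

\begin{corollary}\label{bounds}
For the energy and for the area we have
$$0\leq(n-1)\bigl(4d+n(g-1)\bigr)-\ind(u)\leq2\delta_M,\qquad 0\leq\nul(u)-2e_M\leq4\delta_M .$$
Here $\delta_F=n(2n+1)(g-1)$ and $\delta_N=(n-1)(2n+3)(g-1)$ if $g\geq2$, while $\delta_F=n$ and $\delta_N=n-1$ if $g=1$. Both vanish if $g=0$.
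\end{corollary}

\subsection{Sharpness}
Fix a full minimal immersion $u_0:\PP^1\to S^{2n}$ of constant curvature. It is superminimal \cite{ca}.

\begin{proposition}
Let $\pi:C\to\PP^1$ have more than $4n(g-1)$ simple ramification points, and let $u=u_0\circ\pi$. Then $\HH_F=0$. So on every Riemann surface there are maps with $\ind(u)=(n-1)(4d+n(g-1))$ and $\nul(u)=2e_M$.
\end{proposition}

\begin{proof}
At a simple ramification point choose coordinates in which $\pi(z)=z^2$. Then $\lambda$ is even. By \eqref{G}, the monomial $xy^{2k-1}$ does not occur in $G$. If $G=(x-y)^{2k}G_1$, its coefficient is $-2k\,G_1(0,0)$. Hence every differential in the image of $\mu_k$ has more than $\deg K^{2k}$ zeros, and $\mu_k=0$ for all $k\leq n$.
\end{proof}

\begin{proposition}
There are double covers $\pi:C\to\PP^1$ of arbitrarily large genus with $\ind(u_0\circ\pi)=\ind(u_0)$. For these maps $\nu_-+\nu_0=\frac12n(n-1)g+O(1)$.
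\end{proposition}

\begin{proof}
Take as branch locus a maximal $\varepsilon$-separated subset of the unit sphere $\PP^1$ which is invariant under the antipodal map. It has even cardinality. The open discs of radius $\varepsilon$ around its points cover the sphere, with multiplicity bounded independently of $\varepsilon$, and each contains only one branch point.

Give $C$ the pulled back metric. Both index forms are at least $\|\dd s\|^2-c\|s\|^2$, where $c$ depends only on $u_0$. A section $s$ which is odd under the covering involution is antiperiodic on each circle around the centre of one of the discs. So $\int|\dd s|^2\geq(4\varepsilon^2)^{-1}\int|s|^2$ over the preimage of the disc. Summing over the discs, we see that the index forms are positive on odd sections when $\varepsilon$ is small. Even sections descend to $H^1$ sections on $\PP^1$ and include the pullbacks of all smooth ones. So they contribute $\ind(u_0)$. The last assertion follows from Theorem \ref{formula}.
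\end{proof}

\section{The first eigenvalue}

\subsection{Statement and plan of the proof}
From now on $u$ is an immersion and $C$ carries the induced metric. By \eqref{Q}, for $s\in\Gamma(N)$ we have
$$I_{\rm ar}(s)=2\|\pi_N\partial s\|^2-2\|s\|^2 .$$
The kernel of $\pi_N\partial$ is conjugate to $H^0(N^*)$, which is nonzero because $N^*$ is globally generated. So the lowest eigenvalue is $-2$, and by \eqref{degN} its multiplicity is
\begin{equation}\label{m1}
m_1=2h^0(N^*)=4d+(n-3)(2-2g)+2h^1(N^*).
\end{equation}
This is Ejiri's proof of \eqref{ejiri}. We call $u$ \emph{simple} if it does not factor through a map of Riemann surfaces of degree greater than one.

\begin{theorem}\label{counter}
For every $n\geq3$ and every $c>0$ there is a simple, full, superminimal immersion $u:C\to S^{2n}$ of a compact Riemann surface such that
$$m_1>4d+(n-3)(2-2g)+c\,d .$$
For $n=3$ one can take $u$ to be a null-torsion holomorphic curve.
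\end{theorem}

For $n\geq4$ it is enough to make $g/d$ arbitrarily large, since $m_1\geq0$. For $n=3$ we will see that the same is enough among null-torsion curves, but then a quadratic period problem has to be solved.

In both cases we use the following curves. Let $a_1,\dots,a_k\in\CC^*$ be distinct, and let $C$ be the smooth projective curve with function field
\begin{equation}\label{curve}
\CC(x,w_1,\dots,w_k),\qquad w_i^2=x(x-a_i).
\end{equation}
The map $x:C\to\PP^1$ is Galois with group $(\mathbb Z/2)^k$. It is ramified exactly over $0,a_1,\dots,a_k$, with index two. Hence
\begin{equation}\label{genus}
g-1=2^{k-2}(k-3).
\end{equation}
Let $C_0=x^{-1}(\CC)$. Derivatives of functions on $C$ will be taken with respect to $x$.

\begin{lemma}\label{imm}
Let $R_i$ be polynomials with $R_i(0)R_i(a_i)\neq0$, and let $q=\sum t_iw_iR_i(x)$ with $t\in\CC^k$ general. Then $(x,q):C_0\to\CC^2$ is an immersion, and $x,q$ generate the function field of $C$.
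\end{lemma}

\begin{proof}
We only have to look at the ramification points of $x$. Over $a_i$ the function $w_i$ is a local coordinate and the other $w_j$ are holomorphic functions of $x$. So $\dd q/\dd w_i=t_iR_i(a_i)\neq0$ there. Over $0$ a local coordinate is $\sqrt x$, and the derivative of $q$ is $\sum\pm t_i\sqrt{-a_i}\,R_i(0)$. For general $t$ this is nonzero for all choices of signs. Finally, the $2^k$ conjugates of $q$ are distinct.
\end{proof}

\subsection{Proof of Theorem \ref{counter} for $n\geq4$}
We use the standard coordinates on the space of maximal isotropic subspaces. On the curve \eqref{curve} set
$$Y=\sum_i t_iw_i^{2n-1},\qquad x_j=x^j\quad(1\leq j<n),\qquad x_n=Y^{(n-1)},$$
with $t$ general. The function $x_n$ has the form required in Lemma \ref{imm}. Integration by parts shows that $x^jx_n\dd x$ is exact for $j\leq n-2$. So there are rational functions $z_{ij}$, regular on $C_0$, with
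$$\dd z_{ij}=-x_j\dd x_i,\qquad z_{ij}+z_{ji}=-x_ix_j .$$
Choose a basis $e_0,e_i,e_i^*$ of $W$ whose only nonzero products are $(e_0,e_0)=(e_i,e_i^*)=1$. Let $F$ be the subbundle spanned on $C_0$ by
$$\sigma_i=e_i+x_ie_0+\sum_jz_{ij}e_j^*,\qquad 1\leq i\leq n .$$
It is isotropic, and $\dd\sigma_i=(e_0-\sum_jx_je_j^*)\,\dd x_i$, where the vector in parentheses generates $F^\perp/F$. As the forms $\dd x_i$ are linearly independent, $F$ satisfies \eqref{twistor}. By Lemma \ref{imm} the corresponding map $u$ is simple, and is an immersion on $C_0$.

Consider a point over $\infty$, with local coordinate $1/x$. Since $\sum\pm t_i\neq0$, we have $x_j=c_jx^j(1+O(1/x))$ with $c_j\neq0$ for all $j\leq n$. Hence the matrix $Z=(z_{ij})$ satisfies
$$Z=\Delta\bigl(Z_0+O(1/x)\bigr)\Delta,\qquad \Delta=\operatorname{diag}(c_jx^j),\qquad Z_0=\Bigl(-\frac{i}{i+j}\Bigr).$$
The matrix $Z_0$ is invertible, by Cauchy's determinant formula. So the sections
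$$\tilde\sigma_j=\sum_i(Z^{-1})_{ji}\,\sigma_i=e_j^*+\tilde x_je_0+\sum_i(Z^{-1})_{ji}\,e_i$$
form a frame of $F$ near the point. Here $\tilde x_j=c_j^{-1}x^{-j}(\kappa_j+O(1/x))$, where $Z_0\kappa=(1,\dots,1)^t$. This last equation says that the rational function $1/\zeta+\sum_j\kappa_j/(\zeta+j)$ vanishes at $\zeta=1,\dots,n$. It also vanishes at infinity, so it has $n+1$ poles, and $\kappa_1\neq0$. Thus $\tilde x_1$ is a local coordinate and $\theta(\tilde\sigma_1)\neq0$ at the point. So $u$ is an immersion on all of $C$.

The section $\sigma_1\wedge\dots\wedge\sigma_n$ of $\det F$ has no zeros, and has a pole of order $n(n+1)$ at each of the $2^k$ points over $\infty$. Therefore $d=2^{k-1}n(n+1)$. By \eqref{genus},
$$\frac{g-1}{d}=\frac{k-3}{2n(n+1)},$$
which tends to infinity with $k$. \qed

\section{Null-torsion curves}

\subsection{The directrix}
Let $n=3$, and endow $W=\operatorname{Im}\mathbb O\otimes\CC$ with its cross product. We use the following theorem of Bryant (\cite[Section 4]{br}; see also \cite[Theorem 3]{mar}). Let $f:C\to\PP(W)$ be a holomorphic map whose image lies in no hyperplane, and whose local lifts satisfy $f\times f'=0$. Then $f$ lies on the null quadric and is the directrix of a full superminimal map $u:C\to S^6$, which is a null-torsion holomorphic curve for the nearly K\"ahler structure.

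In a suitable basis $\epsilon_0,\dots,\epsilon_6$ of $W$, the form $(v\times v',v'')$ is
\begin{equation}\label{Phi}
\epsilon^{036}+\epsilon^{135}+\epsilon^{234}-\epsilon^{045}-\epsilon^{126}.
\end{equation}
Indeed, up to reordering and rescaling the basis, this is the usual normal form of a generic $3$-form on $\CC^7$.

\begin{lemma}\label{L}
Assume that $f$ is an immersion, and let $L=f^*\mathcal O(1)$. Then $u$ is an immersion, $\deg L=d$, and
$$m_1=4d+2h^1(L)\geq2d+2g+12 .$$
\end{lemma}

\begin{proof}
By \eqref{Phi}, the kernel of $\epsilon_0\times\cdot$ is $\langle \epsilon_0,\epsilon_1,\epsilon_2\rangle$, and $\epsilon_1\times \epsilon_2\neq0$. The group $G_2(\CC)$ is transitive on null lines. So for each null vector $v\neq0$ the kernel of $v\times\cdot$ has dimension three, and its only elements which annihilate the whole kernel are the multiples of $v$.

From $f\times f'=f\times f''=0$ we get $F=\ker(f\times\cdot)$. Suppose that $\theta$ vanishes at a point. Differentiating $f\times s=0$ for sections $s$ of $F$, we find that $f'$ annihilates $F$ at that point. So $f'$ is a multiple of $f$ there, a contradiction. Hence $u$ is an immersion.

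Since $f$ is an immersion, $F_1\to(N/F_1)\otimes K$ is an isomorphism. As $F_1=L^{-1}$, we have an exact sequence
$$0\to L\otimes K\to N^*\to L\to0 .$$
Now \eqref{degN} gives $\deg L=d$, and $h^1(N^*)=h^1(L)$ because $H^1(L\otimes K)=0$. We conclude by \eqref{m1} and Riemann--Roch, using $h^0(L)\geq7$.
\end{proof}

The next lemma is an explicit form of the relation between $G_2$ and the equation $z'=(y'')^2$, which goes back to Cartan \cite{car}; compare \cite{br}.

\begin{lemma}\label{cartan}
Let $x,y,z$ be rational functions on $C$, with $x$ nonconstant. Set $p=y'$ and $q=y''$, and assume that $z'=q^2$. Define
\begin{gather*}
f_0=1,\quad f_1=x,\quad f_2=q,\quad f_3=xq-2p,\quad f_4=x^2q-4xp+6y,\\
f_5=3z-2pq,\qquad f_6=xf_5-4p^2+6yq .
\end{gather*}
Then $f=\sum f_i\epsilon_i$ satisfies $f\times f'=0$.
\end{lemma}

\begin{proof}
Put $[ij]=f_if_j'-f_jf_i'$. By \eqref{Phi} we have to check that
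\begin{gather*}
[03]=[12],\quad[04]=[13],\quad[05]=-[23],\quad[06]+[15]+[24]=0,\\
[16]=-[34],\quad[26]=[35],\quad[36]=[45].
\end{gather*}
These identities follow by substituting
\begin{gather*}
f_3'=xq'-q,\qquad f_4'=x^2q'-2xq+2p,\\
f_5'=q^2-2pq',\qquad f_6'=f_5+xf_5'-2pq+6yq'. \qedhere
\end{gather*}
\end{proof}

\subsection{The period problem}
We will take $y=\sum t_iw_i^5P_i(x)$ on the curve \eqref{curve}. The exactness of $(y'')^2\dd x$ then imposes one residue condition for each pair of indices. We satisfy all of them at once by placing the summands in a single isotropic subspace. This allows the number of summands to be quadratic in the degree of the $P_i$.

\begin{proposition}\label{iso}
Let $r\geq4$ be even and let $k=r^2/2$. There are distinct $a_1,\dots,a_k\in\CC^*$ and polynomials $P_i$ of degree at most $r-2$, with $P_i(0)P_i(a_i)\neq0$, with the following property. If $y_i$ is the Laurent expansion of $(x(x-a_i))^{5/2}P_i(x)$ at infinity, then the coefficient of $x^{-1}$ in $y_i''y_j''$ is zero for all $i,j$.
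\end{proposition}

\begin{proof}
For two series $y=\sum_{e\leq r+3}c_ex^e$ and $\tilde y=\sum_{e\leq r+3}\tilde c_ex^e$, the coefficient of $x^{-1}$ in $y''\tilde y''$ is
$$\sum_ee(e-1)(e-2)(e-3)\,c_e\,\tilde c_{3-e}.$$
This is a nondegenerate symmetric form on the space $E=\CC^{2r}$ with coordinates $c_e$, for $-r\leq e\leq-1$ and $4\leq e\leq r+3$. For $a\in\CC^*$, let $U_a\subset E$ be the image of the space of series $(x(x-a))^{5/2}P(x)$ with $\deg P\leq r-2$. For two such series $y''\tilde y''$ is a polynomial, so $U_a$ is isotropic.

The coefficients $c_5,\dots,c_{r+3}$ determine $P$. So $U_a$ has dimension $r-1$, and they are coordinates on it. We claim that $c_{-2},\dots,c_{-r}$ are also coordinates on $U_1$. Shrinking a large circle to the segment $[0,1]$, we see that for $j\geq0$ the coefficient $c_{-j-1}$ is a fixed nonzero multiple of
$$\int_0^1x^j\,(x(1-x))^{5/2}P(x)\,\dd x .$$
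If this vanishes for $1\leq j\leq r-1$, then $\int_0^1x(x(1-x))^{5/2}|P|^2\dd x=0$, so $P=0$. This proves the claim.

The substitution $x\mapsto x/a$ shows that $U_a$ is obtained from $U_1$ by $c_e\mapsto a^{-e}c_e$. Therefore the ratio of the two Pl\"ucker coordinates just considered is a nonzero constant times $a^{\pm\ell}$, where
$$\ell=\sum_{e=5}^{r+3}(2e-3)=(r-1)(r+5)\geq r^2 .$$
So the $U_a$ extend to an isotropic subbundle $\mathcal U$ of $\PP^1\times E$ with $\deg\mathcal U^*\geq r^2$. The bundle $\mathcal U^\perp/\mathcal U$ is the sum of two isotropic line bundles, dual to each other. One of them has degree at most zero. Its preimage $\mathcal V$ is a maximal isotropic subbundle with $\deg\mathcal V^*\geq r^2$.

Let $\mathcal S$ be the connected family of maximal isotropic subspaces of $E$ which contains the fibres $\mathcal V_a$. Let $\mathcal S'$ be the connected family whose members meet those of $\mathcal S$ in even dimension. For $\Lambda\in\mathcal S'$, the members of $\mathcal S$ which meet $\Lambda$ nontrivially form a reduced divisor. Twice this divisor is a Pl\"ucker hyperplane section, because a skew determinant is the square of a Pfaffian. The group $SO(E)$ is transitive on $\mathcal S$ and on $\mathcal S'$. By Kleiman's transversality theorem \cite{kl}, for general $\Lambda$ this divisor pulls back to a reduced divisor on $\PP^1$ which avoids $0$ and $\infty$. So there are at least $r^2/2$ distinct points $a_i\in\CC^*$ with $\dim(\Lambda\cap\mathcal V_{a_i})\geq2$. At these points $\Lambda\cap U_{a_i}\neq0$. We let $P_i$ correspond to a nonzero vector of this intersection. The residue conditions hold because $\Lambda$ is isotropic.

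Finally, the isotropic lines coming from pairs $(a,P)$ with $P(0)P(a)=0$ form a family of dimension at most $r-2$. The members of $\mathcal S'$ containing a given isotropic line have codimension $r-1$. So a general $\Lambda$ contains none of these lines, and $P_i(0)P_i(a_i)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{counter} for $n=3$}
Take $a_i$ and $P_i$ as in Proposition \ref{iso}. On the curve \eqref{curve} set $y=\sum t_iw_i^5P_i(x)$, with $t$ general. Then
$$q=y''=\sum t_iw_iR_i(x),$$
where the $R_i$ are polynomials, and $R_i=\frac{15}4a_i^2P_i$ at $x=0$ and at $x=a_i$. So Lemma \ref{imm} applies to $q$.

We check that $q^2\dd x$ is exact. The terms $w_i^2R_i^2\dd x$ are polynomial. For $i\neq j$, the term $w_iw_jR_iR_j\dd x$ is the pullback of the form $xvR_iR_j\dd x$ on the conic $v^2=(x-a_i)(x-a_j)$. This form has poles only at the two points at infinity, where its residues vanish by Proposition \ref{iso}. The conic is rational, so the form is exact. Hence there is a rational function $z$, regular on $C_0$, with $z'=q^2$.

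Let $f:C\to\PP(W)$ be given by Lemma \ref{cartan}. All the $f_i$ are regular on $C_0$, and $(f_0,f_1,f_2)=(1,x,q)$. By Lemma \ref{imm}, $f$ is birational onto its image and is an immersion on $C_0$.

Let $e=5+\max_i\deg P_i$, so that $5\leq e\leq r+3$. As $t$ is general, at each point over $\infty$ we have $y=\alpha x^e(1+O(1/x))$ with $\alpha\neq0$. The leading terms of $f_2,f_3,f_4$ are
$$\alpha e(e-1)x^{e-2},\qquad \alpha e(e-3)x^{e-1},\qquad \alpha(e-2)(e-3)x^{e},$$
and those of $f_5,f_6$ are
$$-\alpha^2\,\frac{e^2(e-1)(e-3)}{2e-3}\,x^{2e-3},\qquad-\alpha^2\,\frac{e(e-2)(e-3)^2}{2e-3}\,x^{2e-2}.$$
The seven functions $f_i$ have distinct pole orders, so the image of $f$ lies in no hyperplane. Moreover $f_6$ has the largest pole order and $f_5/f_6$ is a local coordinate. Hence $f$ is an immersion on all of $C$, of degree $2^k(2e-2)\leq2^{k+1}(r+2)$.

By Bryant's theorem and Lemma \ref{L}, $f$ is the directrix of a full immersed null-torsion holomorphic curve $u$. It is simple because $f$ is birational onto its image. By Lemma \ref{L} and \eqref{genus},
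$$\frac{m_1}{d}\ \geq\ 2+\frac{2(g-1)}{d}\ \geq\ 2+\frac{r^2-6}{8(r+2)} .$$
This exceeds $4$ for $r\geq20$, and tends to infinity with $r$. \qed

\begin{remark}
In particular, the Morse index of simple immersed holomorphic curves in $S^6$ is not bounded by any multiple of their area. The surfaces of Theorem \ref{counter} are not embedded, since all the points over $\infty$ have the same image.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bm1} G. Ball, J. Madnick, \emph{The Morse index of constant curvature 2-spheres}, arXiv:2606.06634.

\bibitem{bm2} G. Ball, J. Madnick, \emph{The second variation of 2-spheres in the $2n$-sphere}, arXiv:2609.17887.

\bibitem{ba} J. L. M. Barbosa, \emph{On minimal immersions of $S^2$ into $S^{2m}$}, Trans. Amer. Math. Soc. 210 (1975), 75--106.

\bibitem{br} R. L. Bryant, \emph{Submanifolds and special structures on the octonians}, J. Differential Geom. 17 (1982), 185--232.

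\bibitem{ca} E. Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres}, J. Differential Geom. 1 (1967), 111--125.

\bibitem{car} \'E. Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ecole Norm. Sup. 27 (1910), 109--192.

\bibitem{ew} J. Eells, J. C. Wood, \emph{Harmonic maps from surfaces to complex projective spaces}, Adv. Math. 49 (1983), 217--263.

\bibitem{ej} N. Ejiri, \emph{The index of minimal immersions of $S^2$ into $S^{2n}$}, Math. Z. 184 (1983), 127--132.

\bibitem{em} N. Ejiri, M. Micallef, \emph{Comparison between second variation of area and second variation of energy of a minimal surface}, Adv. Calc. Var. 1 (2008), 223--239.

\bibitem{ka} M. Karpukhin, \emph{Index of minimal spheres and isoperimetric eigenvalue inequalities}, Invent. Math. 223 (2021), 335--377.

\bibitem{kl} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

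\bibitem{ma} J. Madnick, \emph{The second variation for null-torsion holomorphic curves in the 6-sphere}, arXiv:2101.09580.

\bibitem{mar} J. K. Martins, \emph{Superminimal surfaces in the 6-sphere}, arXiv:1211.2700.

\bibitem{mm} M. Micallef, J. D. Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. 127 (1988), 199--227.

\bibitem{mu} S. Montiel, F. Urbano, \emph{Second variation of superminimal surfaces into self-dual Einstein four-manifolds}, Trans. Amer. Math. Soc. 349 (1997), 2253--2269.

\bibitem{wa} J. Wahl, \emph{Introduction to Gaussian maps on an algebraic curve}, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. 179, Cambridge Univ. Press, 1992, 304--323.

\bibitem{pf} \emph{Index, nullity and period forms for harmonic maps of finite uniton number into compact symmetric spaces}, preprint, arXiv:2612.43556.

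\end{thebibliography}

\end{document}
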